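\documentclass[12pt]{llncs}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\opt}{\mbox{\sc Opt}}
\newcommand{\poa}{\mathrm{PoA}}

\title{The Max-Distance Network Creation Game:\\ a Sharp Price of Anarchy, and\\ Host Graphs without Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\pagestyle{plain}
\maketitle

\begin{abstract}
We study the \emph{max-distance network creation game}, in which each of $n$ players buys edges at a price of $\alpha>0$ each, and also pays its eccentricity in the resulting graph. Its price of anarchy (PoA) was recently shown to be unbounded for the single price $\alpha=1$, with a quadratic gap between the lower and the upper bound. We determine the PoA up to a polylogarithmic factor for every $n$ and every $\alpha\le 1$. More precisely, let $\tau=\sqrt{2\log n+\log^2(1/\alpha)}-\log(1/\alpha)$. We prove that the PoA is $\Omega(2^{\tau})$ and $O((1+\tau)^3\,2^{\tau})$. Thus, for $\alpha\le1$ the PoA is bounded if and only if $\alpha=n^{-\Omega(1)}$. For every constant $\alpha\le 1$ it equals $2^{\sqrt{2\log n}+O(\log\log n)}$, and we show that this is also its worst value over all prices. We also consider the game in which edges can only be bought within a given \emph{host graph}, and we disprove the conjecture of Bil\`o, Gual\`a, Leucci and Proietti that an equilibrium always exists. The conjecture fails for every $\alpha>0$, even on planar bipartite host graphs of maximum degree~3.
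\end{abstract}

\section{Introduction}

A \emph{network creation game} (NCG) describes a network built by its own nodes. Each of $n$ players decides which incident edges to pay for, and all the edges can then be used by everybody. A player wants to spend little and to be close to the others, so it has to trade a \emph{building} cost against a \emph{routing} cost.

Since the work of Fabrikant \emph{et al.}~\cite{FLM03}, two questions have been asked about each game of this kind. The first is whether it has a pure \emph{Nash equilibrium} (NE), i.e., a state in which no player can lower its cost by changing its own purchases. The second is how bad an equilibrium can be. This is measured by the \emph{Price of Anarchy} (PoA), the largest ratio between the social cost of a NE and the minimum social cost. We address both questions for players who care about their maximum distance.

\paragraph{Previous work.}
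Let $V$ be the set of players. A strategy of $v\in V$ is a set $\sigma_v\subseteq V\setminus\{v\}$, and we say that $v$ \emph{owns} the edges $(v,u)$ with $u\in\sigma_v$. A profile $\sigma$ defines the undirected graph $G(\sigma)$ of all the owned edges. In \textsc{Max}NCG, introduced by Demaine \emph{et al.}~\cite{DHM07}, player $v$ pays
\[
C_v(\sigma)=\alpha\,|\sigma_v|+\max_{u\in V}d_{G(\sigma)}(v,u),
\]
and the \emph{social cost} is $SC(\sigma)=\sum_v C_v(\sigma)$. The original game of~\cite{FLM03} has a sum in place of the maximum. We write $\poa(n,\alpha)$ for the PoA of \textsc{Max}NCG, and $\log$ for the logarithm in base~2.

The best general upper bound on $\poa(n,\alpha)$ is $O(2^{2\sqrt{\log n}})$~\cite{DHM07,MS13}. Mihal\'ak and Schlegel~\cite{MS13} proved a constant bound for $\alpha=O(1/\sqrt n)$ and for $\alpha>129$, and Wang~\cite{W22} extended the latter range to $\alpha>19$. Very recently, Schlegel~\cite{S26} showed that the PoA is not always constant. Starting from the distance-uniform graphs of Lavrov, Loh and Messegu\'e~\cite{LLM17}, that paper obtains
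\[
\poa(n,1)\ge 2^{\sqrt{\log n}-O(\log\log n)}
\]
for an infinite sequence of values of $n$. It also proves $\poa(n,\alpha)=O(4^{1/\epsilon})$ for $\alpha\le n^{-\epsilon}$. Its equilibria rely on the price being exactly~1, and it leaves two problems on \textsc{Max}NCG open: which other prices have an unbounded PoA, and which constant between 1 and 2 belongs in front of $\sqrt{\log n}$.

In the more general game \textsc{Max}NCG$(H)$ of Bil\`o \emph{et al.}~\cite{BGLP15}, only the edges of a connected \emph{host graph} $H$ can be bought (see~\cite{DHM09} for the sum version). They showed that the PoA can then be polynomial in $n$. They also observed that a NE exists if $\alpha$ is at least the radius of $H$, and they conjectured that a NE exists for every $H$ and every $\alpha>0$.\footnote{As in~\cite{BGLP15}, only profiles that induce a connected graph count as equilibria. In the other profiles every player has infinite cost. On a complete host graph this is no restriction.}

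\paragraph{Our results.}
For $n\ge 3$ and $\alpha>0$, let
\[
\lambda=\max\{0,\log(1/\alpha)\},\qquad \tau=\sqrt{2\log n+\lambda^2}-\lambda .
\]
Equivalently, $\tau$ is the positive solution of
\begin{equation}\label{eq:tau}
g(\tau)=\log n,\qquad\text{where } g(x)=x^2/2+\lambda x .
\end{equation}
Our main result is that, for every $n$ and every $0<\alpha\le1$,
\begin{equation}\label{eq:main}
2^{\tau-10}\;\le\;\poa(n,\alpha)\;\le\;O\big((1+\tau)^3\,2^\tau\big).
\end{equation}
The hidden constant is absolute, and the upper bound also holds for $\alpha>1$. In particular, the worst PoA over all prices is
\[
\Omega\big(2^{\sqrt{2\log n}}\big)\qquad\text{and}\qquad O\big(2^{\sqrt{2\log n}}\log^{3/2}n\big),
\]
and the same bounds hold for each constant $\alpha\le1$. This solves the second problem of~\cite{S26}: the constant is $\sqrt2$, so neither of the earlier bounds is tight. It also solves the first problem for all $\alpha\le 1$, since in this range the PoA is bounded if and only if $\alpha=n^{-\Omega(1)}$.

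Before that, we disprove the conjecture of~\cite{BGLP15}. For every $\alpha>0$ and every $n\ge1040(\alpha+3)$, we exhibit a planar bipartite host graph with $n$ vertices and maximum degree~3 that has no NE. Since a radius is at most $n/2$, the price above which all host graphs have a NE is therefore $\Theta(n)$.

Section~2 deals with the existence of equilibria. Sections~3 and~4 prove the upper and the lower bound in~(\ref{eq:main}), and they do not depend on Section~2.

\section{Preliminary results}

We denote by $\varepsilon_G(v)$ the eccentricity of $v$ in a graph $G$, and by $\rho_G$ the radius of $G$. On a complete host graph a NE always exists: a star owned by its center is one for $\alpha\ge1/(n-2)$, and a clique is one for smaller $\alpha$. We show that other host graphs behave differently.

\begin{theorem}\label{th:noNE}
For every $\alpha>0$ and every $n\ge1040(\alpha+3)$, there is a connected planar bipartite graph $H$, with $n$ vertices and maximum degree~$3$, such that \textsc{Max}NCG$(H)$ has no NE. In fact, in every connected profile some player gains by buying or removing a single edge.
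\end{theorem}

We first define a weighted planar graph $Q$ on ten nodes, whose edges we call \emph{links}. It consists of:
\begin{itemize}
\item a cycle $\langle p_1,p_2,p_3,p_4,t_1,t_2,t_3,t_4\rangle$, whose links have length~4;
\item two more nodes $x$ and $y$, joined by a link of length~2;
\item four \emph{spokes} $xp_1$, $xp_2$, $yp_3$, $yp_4$, of lengths $46$, $40$, $41$, $47$, respectively.
\end{itemize}
Let $N\le \alpha+3$ be the smallest even integer larger than $\alpha+1$. Replace each link of length $\ell$ by a path of $N\ell$ edges. The resulting graph, called the \emph{core}, has $208N$ edges and $208N-3$ vertices. To obtain $H$, append to each $t_k$ a path of $h$ edges, with $h$ as large as the number $n$ of vertices allows. Then $h\ge208N$. At most three vertices are left over, and we attach them as leaves to the next-to-last vertices of distinct appended paths. Clearly $H$ is planar and bipartite, and it has maximum degree~3.

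Let $G$ be a connected spanning subgraph of $H$. It contains all the edges outside the core, and it misses at most one edge from the path of each link. The links with no missing edge form a connected spanning subgraph of $Q$, which we denote by $J$. Since $h\ge 208N$, every core vertex $u$ satisfies
\[
\varepsilon_G(u)=h+\max_k d_G(u,t_k).
\]

\begin{lemma}\label{lm:link}
Let $G=G(\sigma)$ be connected, and assume that no player gains by buying or removing one edge. Let $e=AB$ be a link of length $\ell$ such that $J-e$ is connected (this is automatic if $e\notin J$). For $W\in\{A,B\}$, let $f(W)=\max_k d_{J-e}(W,t_k)$, and let $F(W)$ be the set of indices $k$ attaining the maximum.
\begin{enumerate}
\item[(i)] If $F(A)\cap F(B)=\emptyset$ or $|f(A)-f(B)|>\ell$, then $e\in J$.
\item[(ii)] If $F(A)\cap F(B)\ne\emptyset$ and $|f(A)-f(B)|<\ell$, then $e\notin J$.
\end{enumerate}
\end{lemma}
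\begin{proof}
Let $(u,v)$ be an edge on the path of $e$, where $u$ is $i$ edges away from $A$ and $v$ is $j=N\ell-1-i$ edges away from $B$. If $(u,v)$ is the only missing edge of this path, the distances from $u$ and from $v$ to $t_k$ are
\[
a_k=i+N\,d_{J-e}(A,t_k)\qquad\text{and}\qquad b_k=j+N\,d_{J-e}(B,t_k).
\]
If the whole path is present, they are $\min\{a_k,b_k+1\}$ and $\min\{b_k,a_k+1\}$. Let $a=\max_k a_k$ and $b=\max_k b_k$.

To prove (i), suppose that $(u,v)$ is missing, and assume by symmetry that $a\ge b$. If $F(A)\cap F(B)=\emptyset$, then for each $k$ we have $a_k\le a-N$ or $b_k\le b-N$. If $|f(A)-f(B)|>\ell$, then $a-b\ge N(\ell+1)-|i-j|\ge N$. In both cases $\min\{a_k,b_k\}\le a-N$ for all $k$. Hence, by buying $(u,v)$, player $u$ lowers its eccentricity by at least $N-1>\alpha$, a contradiction.

To prove (ii), suppose that $e\in J$. As $i$ goes from $0$ to $N\ell-1$, the difference $a-b=N(f(A)-f(B))+2i-N\ell+1$ goes from a negative to a positive value in increments of~2. Choose $i$ with $|a-b|\le1$, and let $k\in F(A)\cap F(B)$. Then $d_G(u,t_k)=a$ and $d_G(v,t_k)=b$. So the removal of $(u,v)$ changes neither the eccentricity of $u$ nor that of $v$, and its owner saves $\alpha$, a contradiction. \qed
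\end{proof}

\begin{proof}[of Theorem~\ref{th:noNE}]
Suppose that some profile satisfies the assumption of Lemma~\ref{lm:link}. We show that all the links other than $xp_2$ and $yp_3$ belong to $J$, and then that no choice for these two links is possible.

Consider the path $\langle p_4,t_1,t_2,t_3,t_4,p_1\rangle$. Since $J$ is connected, at most one of its links is missing. If this link is $t_kt_{k+1}$, then $F(t_k)=\{k+1\}$ and $F(t_{k+1})=\{k\}$, because every route from $p_4$ to $p_1$ has length at least~12. If it is $p_4t_1$, then $F(p_4)=\{1\}$ and $F(t_1)=\{4\}$, and the case of $t_4p_1$ is symmetric. Each case contradicts Lemma~\ref{lm:link}(i), so the whole path is in $J$.

Next, suppose that $p_ip_{i+1}\notin J$, with $i$ as small as possible. The shortest routes from $p_i$ to the nodes $t_k$ follow the cycle through $p_1$, so $F(p_i)=\{1\}$ and $f(p_i)\le24$. If no other link of the cycle is missing, then in the same way $F(p_{i+1})=\{4\}$. Otherwise $p_{i+1}$ has to use a spoke, and $f(p_{i+1})\ge40$. Both cases contradict Lemma~\ref{lm:link}(i). Hence the whole cycle is in $J$.

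It follows that the distance from $p_i$ to $t_k$ is $16-4|i-k|$, whichever spokes are present. In particular, $F(p_i)=\{i\}$ and $f(p_i)=16$. Adding the length of the spoke at $p_i$ to these four distances gives the vector $w_i$ below:
\[
\begin{array}{ll}
w_1=(62,58,54,50),\qquad & w_2=(52,56,52,48),\\
w_3=(49,53,57,53), & w_4=(51,55,59,63).
\end{array}
\]
The vector of distances from $x$ to $t_1,\dots,t_4$ is a coordinatewise minimum. It is taken over $w_i$ for the spokes present at $x$ and, if $xy$ is present, over $w_i+2$ for the spokes present at $y$. The symmetric statement holds for $y$. Each $w_i$ increases strictly up to coordinate $i$ and then decreases strictly. So, if the minimum involves the set of indices $I$, its largest coordinates lie between $\min I$ and $\max I$.

Thus, if $xy$ were missing, we would have $F(x)\subseteq\{1,2\}$ and $F(y)\subseteq\{3,4\}$. If $xp_1$ were missing we would have $1\notin F(x)$, and if $yp_4$ were missing we would have $4\notin F(y)$. By Lemma~\ref{lm:link}(i), these three links are in $J$.

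We finally apply the lemma to $e=xp_2$ and to $e=yp_3$, computing the vectors in $J-e$.
\begin{itemize}
\item If $yp_3\notin J$, the vector of $x$ is $(53,57,54,50)$. As $57-16>40$, we get $xp_2\in J$.
\item If $xp_2\in J$, the vector of $y$ is $(51,55,54,50)$. As $3\notin F(y)$, we get $yp_3\in J$.
\item If $yp_3\in J$, the vector of $x$ is $(51,55,54,50)$. As $2\in F(x)$ and $55-16<40$, we get $xp_2\notin J$.
\item If $xp_2\notin J$, the vector of $y$ is $(51,55,56,52)$. As $3\in F(y)$ and $56-16<41$, we get $yp_3\notin J$.
\end{itemize}
Therefore $yp_3\in J$ if and only if $yp_3\notin J$, a contradiction. \qed
\end{proof}

An improving move never disconnects a connected network. Hence, on these host graphs, improving response dynamics fail to converge from every connected initial profile, regardless of the order in which the players move.

\section{Upper bounds}

From now on the host graph is complete. We follow the ball-growing method of~\cite{DHM07}. There, a factor of about $r/\alpha$ in volume is gained by packing disjoint balls of radius $r$ into a ball of radius about $4r$. We replace the packing with the standard random choice of a hitting set. This gives almost the same gain when the radius is little more than doubled.

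Let $B(v,r)$ be the set of vertices at distance at most $r$ from $v$ in $G$, and let $b(r)=\min_v|B(v,r)|$.

\begin{lemma}\label{lm:growth}
Let $G=G(\sigma)$ be a NE, and let $r\ge0$ and $\Delta\ge1$ be integers with $r+2\Delta\le\rho_G$. Then
\[
b(2r+\Delta+1)\ge\frac{\Delta}{\alpha(1+\ln n)}\;b(r).
\]
\end{lemma}
\begin{proof}
Fix a player $v$. Let $B=B(v,2r+\Delta+1)$, and let $S$ be the set of vertices at distance exactly $r+\Delta+1$ from $v$. For each $x\in S$ we have $B(x,r)\subseteq B$. Pick
\[
k=\left\lceil\frac{|B|}{b(r)}\ln n\right\rceil\le\frac{|B|}{b(r)}(1+\ln n)
\]
vertices of $B$ independently and uniformly at random. For each $x\in S$, they all miss $B(x,r)$ with probability at most $(1-b(r)/|B|)^k\le1/n$. As $|S|<n$, there is a set $U$ of at most $k$ vertices that meets all these balls. None of the balls contains $v$, so we may assume that $v\notin U$.

Let $v$ buy the edges towards $U$, in addition to those it owns. Its distance to each vertex of $S$ drops to at most $r+1$. So every vertex that was at distance at least $r+\Delta+1$ from $v$ gets closer by at least $\Delta$. The other vertices are at distance at most $r+\Delta\le\varepsilon_G(v)-\Delta$. Thus the eccentricity of $v$ drops by at least $\Delta$. Since $\sigma$ is a NE, we have $\alpha k\ge\Delta$, and the claim follows. \qed
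\end{proof}

\begin{theorem}\label{th:UB}
For every $\alpha>0$, we have $\poa(n,\alpha)=O\big((1+\tau)^3\,2^\tau\big)$.
\end{theorem}
\begin{proof}
Let $G=G(\sigma)$ be a NE, and let $\opt$ be a profile of minimum social cost. Put $\beta=\max\{1,\alpha\}$, so that $\beta/\alpha=2^\lambda$.

We first recall the bound on the social cost used in~\cite{BGLP15,MS13}. Fix a shortest path tree rooted at a center of $G$. A player that keeps only the edges it owns in this tree has eccentricity at most $2\rho_G$. Summing over the players gives $SC(\sigma)\le\alpha(n-1)+2n\rho_G$. Since $SC(\opt)\ge\alpha(n-1)+n\ge \beta n/2$, we obtain
\[
\frac{SC(\sigma)}{SC(\opt)}\le1+\frac{4\rho_G}{\beta}.
\]
Let $t=\lfloor\log(\rho_G/\beta)\rfloor-3$. It is enough to show that $2^t=O((1+\tau)^3 2^\tau)$, so we may assume that $t\ge3$ and $t>\tau$.

Let $r_0=0$ and, for $0\le i<t$, let $\Delta_i=\lceil\beta2^i/t\rceil$ and $r_{i+1}=2r_i+\Delta_i+1$. Then
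\[
r_t\le\sum_{i=0}^{t-1}2^{t-1-i}\Big(\frac{\beta2^i}{t}+2\Big)\le\frac52\,\beta2^t ,
\]
and so $r_i+2\Delta_i\le2r_t\le\rho_G$ for all $i<t$. By applying Lemma~\ref{lm:growth} $t$ times, we get
\[
n\ge b(r_t)\ge\prod_{i=0}^{t-1}\frac{2^{i+\lambda}}{t(1+\ln n)} .
\]
Taking logarithms and using~(\ref{eq:tau}), this becomes
\[
g(t)-g(\tau)\le\frac t2+t\log\big(t(1+\ln n)\big).
\]
Now $1+\ln n\le1+g(t)\le t(t+\lambda)$. Moreover $t\log(t+\lambda)\le(t+\lambda)\log t$, because $(\log x)/x$ decreases for $x\ge3$. Hence the right-hand side is at most $(t+\lambda)L$, where $L=3\log t+1/2$.

Let $\delta=t-\tau\le t$. The left-hand side equals $\delta(t+\lambda)-\delta^2/2$, and therefore
\[
\delta\le L+\frac{\delta^2}{2t}.
\]
As $\delta\le t$, this gives $\delta\le2L$. Substituting back, $\delta\le L+2L^2/t=3\log t+O(1)$. It follows that $t=O(1+\tau)$ and that $2^t=O(t^3 2^\tau)=O((1+\tau)^3 2^\tau)$. \qed
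\end{proof}

Since $\tau\le\sqrt{2\log n}$ and $\lambda\tau\le\log n$, we obtain:

\begin{corollary}\label{cor:UB}
The PoA is $O\big(2^{\sqrt{2\log n}}\log^{3/2}n\big)$ for every $\alpha>0$. It is $O(\epsilon^{-3}2^{1/\epsilon})$ for $\alpha\le n^{-\epsilon}$, where $0<\epsilon\le1$.
\end{corollary}

\section{Lower bounds}

This section proves the following theorem, some instances of which are listed in Table~\ref{tab:LB}.

\begin{theorem}\label{th:LB}
For every $n\ge3$ and every $0<\alpha\le1$, we have $\poa(n,\alpha)\ge2^{\tau-10}$.
\end{theorem}

\begin{table}
\begin{center}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|l||c|c|c|}
\hline
$\alpha$ & $n^{-\epsilon}$ & $2^{-c\sqrt{\log n}}$ & constant in $(0,1]$\\
\hline
PoA & $\;\Omega\big(2^{1/\epsilon}\big)\;$ & $\;\Omega\big(2^{(\sqrt{2+c^2}-c)\sqrt{\log n}}\big)\;$ & $\;\Omega\big(2^{\sqrt{2\log n}}\big)\;$\\
\hline
\end{tabular}
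\end{center}
\caption{Lower bounds given by Theorem~\ref{th:LB}, for fixed $\epsilon,c>0$ and large $n$. By Theorem~\ref{th:UB}, each is tight up to the cube of its own logarithm.}
\label{tab:LB}
\end{table}

Let us first explain what the construction has to achieve. From~\cite{S26} we take the idea of starting from a graph in which any few vertices have a common distant vertex, and of letting players of degree~2 pay for both their edges. Two further ingredients are needed.

The first one yields the constant $\sqrt2$. In the graphs of~\cite{LLM17}, as in the related Sierpi\'nski graphs~\cite{KM97}, each doubling of the diameter multiplies the size by the same factor, which in~\cite{S26} exceeds the final diameter. Lemma~\ref{lm:growth} suggests that a factor of order $2^i/\alpha$ should be enough for the $i$-th doubling. We obtain this by running the Sierpi\'nski recursion on Steiner triple systems of growing size.

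The second one handles the prices below~1. Here a player must be unable to gain even one unit of eccentricity with fewer than $1/\alpha$ edges, while every owned edge must still be worth keeping. We obtain this from a product with a long odd cycle that has two chords.

A \emph{Steiner triple system} on $q$ points is a family of triples such that every two points lie in exactly one triple. Each point then lies in $(q-1)/2$ triples. By a theorem of Kirkman~\cite{K47}, such a system exists whenever $q\equiv1\pmod6$.

\begin{lemma}\label{lm:K}
Let $s,t\ge1$ be integers, and let $D=2^t-1$. There is a graph $K$ with at most $(4s)^t\,2^{t(t+1)/2}$ vertices, maximum degree at most $6s+2$, and diameter at most $D$, that has the following property. For every $X\subseteq V(K)$ there is a vertex $y$ such that
\[
d_K(x,y)\ge D-\big\lfloor|X|/s\big\rfloor\qquad\text{for all }x\in X.
\]
\end{lemma}
\begin{proof}
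For $i\ge1$, let $q_i=3s2^i+1$ and $D_i=2^i-1$. Notice that $q_i\equiv1\pmod6$ and that $(q_{i+1}-1)/2=q_i-1$. We define graphs $K_i$, each with $q_i$ distinguished vertices called \emph{terminals}.

The graph $K_1$ is a clique on $q_1$ vertices, all of which are terminals. To build $K_{i+1}$, take a Steiner triple system on $q_{i+1}$ points, and take a copy $K^a$ of $K_i$ for each point $a$. Call one terminal of $K^a$ its \emph{root} $r_a$. Call its other $q_i-1$ terminals \emph{ports}, and assign them bijectively to the triples that contain $a$. For each triple, join its three ports by a triangle. The terminals of $K_{i+1}$ are the roots. For $c\ne a$, we denote by $p(a,c)$ the port of $K^a$ assigned to the triple that contains $a$ and $c$.

Let $K=K_t$. It has $\prod_{i=1}^t q_i\le(4s)^t2^{t(t+1)/2}$ vertices. A port is never a terminal again, so each vertex gets at most two edges besides the $6s$ of its clique. Any two copies in $K_{i+1}$ are joined by an edge, and $D_{i+1}=2D_i+1$. So, by induction, $K_i$ has diameter at most $D_i$.

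To bound distances from below, we define for each terminal $c$ of $K_i$ a function $\psi_c:V(K_i)\to\{0,\dots,D_i\}$ such that:
\begin{enumerate}
\item[(a)] $\psi_c(c)=D_i$, and $\psi_c$ vanishes on all the other terminals;
\item[(b)] the values of $\psi_c$ on adjacent vertices differ by at most~1;
\item[(c)] for every vertex $x$ and every integer $0\le j\le i$, at most $2^{i-j}-1$ terminals $c$ satisfy $\psi_c(x)\ge2^j$.
\end{enumerate}
In $K_1$, let $\psi_c$ be the indicator function of $c$. In $K_{i+1}$, write $\psi^a$ for the functions of the copy $K^a$, and for $x\in V(K^a)$ let
\[
\psi_{r_c}(x)=
\begin{cases}
2^i+\psi^a_{r_a}(x)&\text{if }c=a,\\
\psi^a_{p(a,c)}(x)&\text{if }c\ne a.
\end{cases}
\]
Property (a) is immediate. Property (b) has to be checked only on the new triangles. If a triple does not contain $c$, then $\psi_{r_c}$ vanishes on its three ports. If it contains $c$, then $\psi_{r_c}$ equals $2^i$ on the port in $K^c$, and $D_i=2^i-1$ on the other two. Property (c) is trivial for $j=i+1$. For $j\le i$, observe that each port of $K^a$ equals $p(a,c)$ for exactly two points $c$. So the number of terminals to be counted is at most $1+2(2^{i-j}-1)=2^{i+1-j}-1$.

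By (a) and (b), we have $d_K(x,c)\ge D-\psi_c(x)$ for every vertex $x$ and every terminal $c$ of $K$. Given $X$, let $j\ge0$ be the smallest integer with $|X|\le3s2^j$. Then $2^j-1\le\lfloor|X|/s\rfloor$. If $j>t$, the claim is trivial. Otherwise, by (c), at most $3s2^j(2^{t-j}-1)<q_t$ terminals $c$ have $\psi_c(x)\ge2^j$ for some $x\in X$. Any other terminal can be taken as $y$. \qed
\end{proof}

We now define the equilibrium. Fix $0<\alpha\le1$ and $t\ge1$, and let $K$ and $D$ be given by Lemma~\ref{lm:K} for $s=\lceil12/\alpha\rceil$. Let
\[
R=2D+2=2^{t+1},\qquad M=2D+3 .
\]
The players and their strategies are as follows.
\begin{itemize}
\item There is a \emph{hub} $\langle x,i\rangle$ for each $x\in V(K)$ and each $i\in\mathbb Z_M$. We call $i$ its \emph{level} and $\{x\}$ its \emph{shadow}.
\item For each $i\in\mathbb Z_M$ and each ordered pair $(x,x')$ of equal or adjacent vertices of $K$, there are one or more \emph{connectors}. Each of them owns the two edges towards $\langle x,i\rangle$ and $\langle x',i+1\rangle$, and its shadow is $\{x,x'\}$.
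\item For each $x\in V(K)$, the hub $\langle x,0\rangle$ owns the edge towards $\langle x,2\rangle$, and the hub $\langle x,1\rangle$ owns the edge towards $\langle x,-1\rangle$. We call these edges \emph{jumps}. Hubs own no other edges.
\end{itemize}
Let $\sigma$ be this profile, and let $G=G(\sigma)$. Repeated connectors serve only to adjust the number of players.

A path between two hubs is a sequence of jumps and \emph{steps}, where a step is a path of length~2 through a connector. A jump does not change the shadow. A step changes the level by $\pm1$ and moves the shadow along at most one edge of $K$, and every such combination is available. Since $K$ has diameter at most $D$, we have:
\begin{quote}
$(*)$ Any sequence of level changes made of jumps and at least $D$ steps can be realized by a walk in $G$ whose initial and final shadows are arbitrarily prescribed.
\end{quote}
We view $\mathbb Z_M$ as a cycle of odd length. The two levels farthest from $i$ are $i+(D+1)$ and $i-(D+1)$, and they are consecutive. A connector is \emph{opposite} to $i$ if its hubs have these two levels. Every connector is opposite to exactly one level.

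\begin{lemma}\label{lm:diam}
The diameter of $G$ is at most $R$.
\end{lemma}
\begin{proof}
Two levels are at distance at most $D+1$ on the cycle. By going back and forth, we can join them with either $D$ or $D+1$ steps. So, by $(*)$, any two hubs are at distance at most $2D+2$.

Let $u$ be a hub of level $i$, and let $z$ be a connector that is not opposite to $i$. The nearer level of $z$ is at some distance $m\le D$ from $i$. If $D-m$ is even, this level can be reached with exactly $D$ steps. Otherwise $m+1\le D$, and the other level of $z$ can be reached with exactly $D$ steps. Hence $d_G(u,z)\le2D+1$.

Now let $z$ be opposite to $i$. For both $m=0$ and $m=1$, the levels $m-1$ and $m+1$ are joined by jumps. Choose $m\in\{0,1\}$ with $m\ne i$. We have $m=i\pm j$ for some $1\le j\le D+1$, say $m=i+j$; the other sign is handled in the same way. Take $j-1$ steps up to level $m-1$, jump to level $m+1$, and take $D+1-j$ more steps upwards. This uses $D$ steps and one jump, and it ends at level $i+D+2=i-(D+1)$. Hence $d_G(u,z)\le2D+2$.

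Finally, let $z$ and $z'$ be connectors. The two hubs of $z'$ have different levels, and $z$ is opposite to at most one of them. Hence $d_G(z',z)\le1+(2D+1)$. \qed
\end{proof}

For $y\in V(K)$, let $Z_y$ be the set of connectors with shadow $\{y\}$. For each level, $Z_y$ contains a connector opposite to it.

\begin{lemma}\label{lm:far}
Let $u$ be a player, let $y\in V(K)$, and let $m\ge1$. Assume that $d_K(x,y)\ge m$ for every $x$ in the shadow of $u$.
\begin{enumerate}
\item[(i)] Every $z\in Z_y$ satisfies $d_G(u,z)\ge2m+1$.
\item[(ii)] If $m=D$, then some $z\in Z_y$ satisfies $d_G(u,z)\ge R$.
\item[(iii)] If $m=D$ and $u$ owns a jump $e$, then some $z\in Z_y$ satisfies $d_{G-e}(u,z)\ge R+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
A path from $u$ to $z\in Z_y$ contains at least $m$ steps, followed by an edge into $z$. If $u$ is a connector, it also contains an initial edge out of $u$. This proves (i), and it proves (ii) when $u$ is a connector.

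Let $m=D$, let $u$ be a hub of level $i$, and choose $z\in Z_y$ opposite to $i$. A path of length $2D+1$ from $u$ to $z$ would reach a hub of $z$ with exactly $D$ steps and no jump. This is impossible, because both levels of $z$ are at distance $D+1$ from $i$. This completes the proof of (ii).

For (iii) we use the same $z$. The reflection $i\mapsto1-i$ exchanges the two kinds of jumps, so we may assume that $u$ has level~0. A path of length at most $2D+2$ from $u$ to $z$ reaches a hub of $z$ with exactly $D$ steps and at most one jump. Along it, the distance of the current level from $0$ has to grow from $0$ to $D+1$. A step increases this distance by at most~1. The only jumps that increase it are those traversed from level~0 to level~2, and they increase it by~2. So the path uses such a jump, followed by at least $D-1$ steps. At most one step precedes the jump. But after exactly one step the level is $\pm1$, not~$0$. Hence the path starts with the jump, which is then $e$. \qed
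\end{proof}

\begin{lemma}\label{lm:NE}
The profile $\sigma$ is a NE, and every player has eccentricity $R$.
\end{lemma}
\begin{proof}
A shadow has fewer than $s$ elements. By Lemma~\ref{lm:K} and Lemma~\ref{lm:far}(ii), every eccentricity is at least $R$, and by Lemma~\ref{lm:diam} it is exactly $R$. So a connector pays $R+2\alpha$, the owner of a jump pays $R+\alpha$, and any other hub pays $R$.

Let a player $v$ switch to an arbitrary strategy $U$. Let $k=|U|$, and let $G'$ be the resulting graph. Let $G_v$ be obtained from $G$ by removing the edges that $v$ owns in $\sigma$. A shortest path from $v$ in $G'$ does not return to $v$, so for every $z\ne v$ we have
\begin{equation}\label{eq:dev}
d_{G'}(v,z)\ge\min\Big\{d_{G_v}(v,z),\;1+\min_{u\in U}d_G(u,z)\Big\}.
\end{equation}
Let $X$ be the union of the shadows of the players in $U\cup\{v\}$, and let $\eta=\lfloor2(k+1)/s\rfloor$. Since $|X|\le2(k+1)$, Lemma~\ref{lm:K} gives a vertex $y$ at distance at least $D-\eta$ from every vertex of $X$.

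First, suppose that $\eta\ge1$. We have
\[
\varepsilon_{G'}(v)\ge2(D-\eta)+1\ge R-3\eta .
\]
Indeed, the first inequality follows from~(\ref{eq:dev}) and Lemma~\ref{lm:far}(i) if $\eta<D$, and it is trivial otherwise. As $2(k+1)\ge s\ge12$, we have $k\ge5$, and so
\[
3\eta\le\frac{6(k+1)}{s}\le\frac{\alpha(k+1)}{2}\le\alpha(k-2).
\]
The new cost of $v$ is therefore at least $R+2\alpha$, and $v$ does not gain.

Now suppose that $\eta=0$. By Lemma~\ref{lm:far}(i), the second term of the minimum in~(\ref{eq:dev}) is at least $R$ for all $z\in Z_y$. By Lemma~\ref{lm:far}(ii), the first term is at least $R$ for some $z\in Z_y$. Thus $\varepsilon_{G'}(v)\ge R$, and $v$ could gain only by owning fewer edges than before. There are three ways to do so.
\begin{itemize}
\item If $v$ is a connector and $k=0$, then $v$ is isolated and its cost is infinite.
\item If $v$ is a connector and $U=\{u\}$, then $v$ is isolated in $G_v$. By~(\ref{eq:dev}) and Lemma~\ref{lm:far}(ii) applied to $u$, we get $\varepsilon_{G'}(v)\ge R+1$.
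\item If $v$ owns a jump and $k=0$, then $\varepsilon_{G'}(v)\ge R+1$ by Lemma~\ref{lm:far}(iii).
\end{itemize}
In the last two cases $v$ saves $\alpha\le1$, while its routing cost grows by at least~1. Hence no deviation is profitable. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{th:LB}]
The PoA is at least~1, so we may assume that $\tau\ge10$. Let $t=\lfloor\tau\rfloor-8$. Without repeated connectors, the number of players in the construction is
\[
n_0\le(6s+4)\,M\,(4s)^t\,2^{t(t+1)/2}.
\]
Since $s\le13/\alpha$, we have $6s+4\le2^{7+\lambda}$ and $4s\le2^{6+\lambda}$. Also, $M\le2^{t+2}$. Therefore
\[
\log n_0\le\frac{t^2}{2}+\frac{15}{2}\,t+9+(t+1)\lambda\le g(t+8)\le g(\tau)=\log n .
\]
By repeating connectors, we get a profile $\sigma$ with exactly $n$ players. By Lemma~\ref{lm:NE}, it is a NE with $SC(\sigma)\ge nR$. A star has social cost at most $\alpha(n-1)+2n\le3n$, and so
\[
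\poa(n,\alpha)\ge\frac R3=\frac{2^{t+1}}{3}\ge2^{\tau-10}.
\]
\qed
\end{proof}

Since $\tau=\Theta\big(\log n/(\lambda+\sqrt{\log n})\big)$, Theorems~\ref{th:UB} and~\ref{th:LB} imply the following.

\begin{corollary}
We have $\sup_{\alpha>0}\poa(n,\alpha)=2^{\sqrt{2\log n}+O(\log\log n)}$, and the same estimate holds for each constant $0<\alpha\le1$. For prices $\alpha=\alpha(n)\le1$, the PoA is $O(1)$ if and only if $\alpha=n^{-\Omega(1)}$.
\end{corollary}

\section{Conclusions}

We determined the PoA of \textsc{Max}NCG, up to a polylogarithmic factor, for every price $\alpha\le1$ and in the worst case over all prices. The two bounds describe the same growth rate. In an equilibrium, roughly doubling the radius $r$ multiplies the smallest volume of a ball by nearly $r/\alpha$, and the graphs built from Steiner triple systems grow no faster than this requires. In particular, cheap edges guarantee efficient equilibria only when their price is polynomially small in $n$. We also showed that a host graph can rule out equilibria altogether, for all prices up to a constant fraction of $n$.

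Some questions are not settled here. Our bounds differ by a factor of $O((1+\tau)^3)$, and we do not know which of them is closer to the truth. Our equilibria use $\alpha\le1$ in an essential way, since a connector that gives up one edge loses only one unit of eccentricity. So our results do not decide whether the PoA is bounded for $1<\alpha\le19$. Finally, Theorem~\ref{th:noNE} raises the problem of recognizing the host graphs that admit an equilibrium.

\end{document}
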